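\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eobj}{\varepsilon_{\mathrm{obj}}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Settle}{\textup{\textsc{Settle}}}
\newcommand{\Explore}{\textup{\textsc{Explore}}}
\newcommand{\Halve}{\textup{\textsc{Halve}}}

\title{Nearly-Linear Local Algorithms for\\ Personalized and Regularized PageRank}
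\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ideally, a local PageRank computation costs no more than reading the part of the graph that carries the answer. We reach this cost up to logarithmic factors. For $\ell_1$-regularized PageRank we give a Las Vegas algorithm with objective error $\eobj$ and expected work $V_*\polylog(V_*/\eobj)$, where $V_*\le1/\rho$ is the volume of the optimal support and $\rho$ is the regularizer. Earlier bounds had a further factor polynomial in the support size or in $1/\alpha$, where $\alpha$ is the teleportation parameter. As a consequence, an Andersen--Chung--Lang $\eps$-approximation takes $\eps^{-1}\polylog(1/\eps)$ expected work for every $\alpha$. This answers a question of Cui, Wei, and Yang and improves the $\eps^{-1-o(1)}$ bound of Li, Xu, Yang, and Zhou.

The algorithm explores the graph by blocking flows in a network of shortcuts, which are obtained by repeatedly squaring the random walk and are evaluated only on demand. It applies to diagonally dominant obstacle problems on weighted graphs. A second algorithm, for unweighted graphs, is deterministic and takes $V_*^{1+o(1)}\polylog(1/\eobj)$ work.
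\end{abstract}

\section{Introduction}

Personalized PageRank (PPR) is the distribution of the endpoint of a random walk that starts at a seed and stops at rate $\alpha$. The push method of Andersen, Chung, and Lang (ACL) \cite{ACL} approximates it to tolerance $\eps$ by a vector whose support has volume $O(1/\eps)$. Its work is $O(1/(\alpha\eps))$, because mass may cross the same edge many times before it settles. We ask how much of this repetition is necessary.

\paragraph{Regularized PageRank and the linear-work question.}
Let $L$ and $D$ be the Laplacian and degree matrix of an unweighted graph, and let $s$ be the seed. Regularized PageRank (RPPR) is the problem of minimizing
\begin{equation}\label{eq:rppr}
F_\rho(x)=\tfrac12x\T Qx-\alpha e_s\T D^{-1/2}x+\alpha\rho\|D^{1/2}x\|_1,
\qquad Q=\alpha I+\tfrac{1-\alpha}2D^{-1/2}LD^{-1/2}.
\end{equation}
The minimizer $x^*_\rho$ is nonnegative, and its support has volume $V_*\le1/\rho$ \cite{FRSCM}. Fountoulakis and Yang \cite{FY} asked for work $\Ot(1/(\rho\sqrt\alpha))$. Zhou \cite{Zhou} obtained this deterministically, and both \cite{Zhou} and Cui, Wei, and Yang \cite{CWY} obtained it with randomization. The first version of \cite{CWY} goes on to ask whether an ACL approximation can be found in $\Ot(1/\eps)$ work. The strongest natural form of that question asks for RPPR in $\Ot(V_*)$ work, since $V_*$ may be far below $1/\rho$. We prove this form.

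\paragraph{The obstacle to linear work.}
Given a small superset of the support, the problem can be solved in nearly-linear time \cite{CPW}. The difficulty is to find such a set. A solve on the known region reveals only one new layer of vertices. Recursion on smaller regions reveals more, but it loses a factor at each level, which leads to subpolynomial overhead.

\paragraph{Our contributions.}
\begin{itemize}
\item \textbf{Randomized nearly-linear work.} Obstacle problems with a diagonally dominant Stieltjes matrix can be solved locally in $\Ot(V_*)$ expected work, with a certified output (Theorem~\ref{thm:rand}). Edge weights and many sources are allowed. RPPR is a special case (Corollary~\ref{cor:rppr}), and the bound is optimal up to logarithmic factors (Remark~\ref{rem:lower}).
\item \textbf{Deterministic almost-linear work.} On unweighted graphs the same output can be computed deterministically in $V_*^{1+o(1)}$ work, up to logarithms of the parameters (Theorem~\ref{thm:det}).
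\item \textbf{A PPR consequence.} An ACL $\eps$-approximation takes $\eps^{-1}\polylog(1/\eps)$ expected work or $\eps^{-1-o(1)}$ deterministic work. Neither bound depends on $\alpha$ (Corollary~\ref{cor:ppr}).
\end{itemize}

\paragraph{Why the two methods remain local.}
Both methods raise a vector that stays below the optimum, and both measure progress by the mass that has not yet settled.

The randomized method equips each vertex with shortcuts, which are walks of length up to $1,2,4,\dots$. Any flow in the graph can be imitated, with polylogarithmic loss of energy, by routes that use logarithmically many shortcuts. On routes this short, a greedy blocking flow is nearly as good as an optimal flow. A shortcut is followed only up to its first unexplored vertex, and a vertex is explored only after it has received mass in proportion to its degree. This caps the explored volume. A maximal inequality shows that stopping in the middle of a shortcut does no harm. Polylogarithmically many explorations halve the unsettled mass.

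The deterministic method recurses on volume. In each round, either the mass drops or the iterate grows by a constant factor on a large set.

\subsection{Related work}

\paragraph{Local PageRank algorithms.}
Table~\ref{tab:work} lists the main bounds. Methods that grow an active set inside the optimal support are developed in \cite{MWP,WY,CWY,Zhou}. The closest result is that of Li, Xu, Yang, and Zhou \cite{LXYZ}. They attain degree-normalized PPR error $\eps$ in $\eps^{-1-o(1)}$ expected work, in a model where linear solves are exact and are charged nearly-linear cost. Their theorem does not concern the RPPR objective or the volume $V_*$. Our deterministic method shares two ideas with their earlier work: recursion on the volume scale, and charging work to vertices whose potential doubles. Our randomized method uses neither. The deterministic bound of \cite{Zhou} can still be smaller than ours when $1/\alpha$ is subpolynomial in $V_*$.

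\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Source & Task & Work & Type\\
\midrule
\cite{FRSCM} & RPPR & $\Ot(V_*/\alpha)$ & deterministic\\
\cite{WY} & RPPR & $\Ot(k_*V_*)$ & randomized\\
\cite{CWY,Zhou} & RPPR & $\Ot(V_*\min\{k_*,\alpha^{-1/2}\})$ & randomized\\
\cite{Zhou} & RPPR & $\Ot(1/(\rho\sqrt\alpha))$ & deterministic\\
Corollary~\ref{cor:rppr} & RPPR & $\Ot(V_*)$ & Las Vegas\\
Corollary~\ref{cor:rppr} & RPPR & $\Ot(V_*^{1+o(1)})$ & deterministic\\
\midrule
\cite{ACL} & PPR & $O(1/(\alpha\eps))$ & deterministic\\
\cite{LXYZ} & PPR & $\eps^{-1-o(1)}$ & expected, exact solves\\
Corollary~\ref{cor:ppr} & PPR & $\eps^{-1}\polylog(1/\eps)$ & Las Vegas\\
Corollary~\ref{cor:ppr} & PPR & $\eps^{-1-o(1)}$ & deterministic\\
\bottomrule
\end{tabular}
\caption{Local work bounds. Here $k_*$ is the cardinality of the optimal support.}\label{tab:work}
\end{table}

\paragraph{Obstacle problems.}
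The picture of mass settling into capacities is that of the divisible sandpile \cite{LP} and of flow diffusion \cite{FWY}. On a fully given graph, Chen, Peng, and Wang \cite{CPW} solve the problem in randomized nearly-linear time, and Vladu \cite{Vladu} solves it with $\Ot(n^{1/3})$ linear systems; see also the discussion in \cite{LST}. Lemma~\ref{lem:settle} needs only polylogarithmically many systems. Li and Yang \cite{LY} find a superset of the support by letting random walks settle, at quadratic cost after global preprocessing.

\paragraph{Shortcuts.}
Sparsified repeated squaring, and the smoothing operators that go with it, are due to Peng and Spielman \cite{PS}. Squaring by pairing half-edges comes from Rozenman and Vadhan \cite{RV}. The triangle inequality for resistances was used to sparsify powers of a walk in \cite{CCLPT,JKPS}. Our maximal inequality uses the dyadic argument of Rademacher and Menshov. Blocking flows go back to Dinic and were localized by Orecchia and Zhu \cite{OZ}. What we add is the evaluation of these objects on a graph that is still being discovered, and the analysis of the resulting exploration.

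\paragraph{Organization.}
Section~\ref{sec:problem} states the model and results, and Section~\ref{sec:geometry} collects the tools common to both algorithms. Sections~\ref{sec:rand} and~\ref{sec:det} prove the two theorems. Section~\ref{sec:ppr} returns to PageRank.

\section{Problem Formulation and Main Results}\label{sec:problem}

\subsection{Graph and optimization problems}

Let $G=(V,E)$ be a finite connected simple graph with at least two vertices and edge weights $w_e\in[1/W,1]$. Let $L$ be its weighted Laplacian. The degree $d_v$ always counts neighbors, without weights. Put $D=\diag(d)$ and $\vol(S)=\sum_{v\in S}d_v$. For a vector $p$, write $p(S)=\sum_{v\in S}p_v$, and let $p_+,p_-\ge0$ be its positive and negative parts. We write $\le$ for the entrywise order, $\preceq$ for the Loewner order, and $\|p\|_N^2=p\T Np$.

An \emph{instance} consists of a matrix and a load,
\[
M=L+\Gamma,\qquad \Gamma\text{ diagonal},\qquad 1/W\le\Gamma_{vv}\le d_v,\qquad |c_v|\le d_v .
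\]
Its obstacle problem is
\begin{equation}\label{eq:obstacle}
\min_{y\ge0}\ \tfrac12y\T My-c\T y .
\end{equation}
Let $y^*$ be the minimizer, $S^*=\supp y^*$, and $V_*=\vol(S^*)$. We assume that $c$ has a positive entry, since otherwise $y^*=0$.

\subsection{Accuracy guarantees}

The \emph{residual}, \emph{excess}, \emph{spare capacity}, and \emph{mass} of $y$ are
\[
g(y)=c-My,\qquad \sigma(y)=g(y)_+,\qquad t(y)=g(y)_-,\qquad m(y)=\|\sigma(y)\|_1 .
\]
Call $y$ \emph{safe} if $y\ge0$ and $g(y)\ge0$ on $\supp y$. The optimality conditions say that $y^*$ is safe and has mass zero. Our algorithms return a safe vector of mass at most $\xi$. By Lemma~\ref{lem:safe}, such a vector satisfies $0\le y^*-y\le W\xi\one$ and has objective gap at most $W\xi^2/2$.

On an unweighted graph, put $\mathrm{PPR}_\alpha(p)=\alpha D^{1/2}Q^{-1}D^{-1/2}p$. An \emph{ACL $\eps$-approximation} is a nonnegative vector $\widehat\pi=\mathrm{PPR}_\alpha(e_s-r)$ with $0\le r\le\eps d$. It satisfies $0\le\mathrm{PPR}_\alpha(e_s)-\widehat\pi\le\eps d$.

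\subsection{Local access and computational cost}

The input is $W$, $\xi$, and the list of vertices with $c_v>0$. For a vertex whose label it has seen, the algorithm may query $d_v$, $\Gamma_{vv}$, $c_v$, and any adjacency entry with its weight. There is no preprocessing. As in \cite{Zhou}, we use exact real arithmetic, and each query, arithmetic operation, random choice, and memory access costs one unit. Dictionaries are balanced trees. The symbol $\Ot$ hides polylogarithms of $V_*$ and of the numerical parameters, never of $|V|$.

\begin{fact}[Linear solvers]\label{fact:sdd}
Let $N$ be symmetric, positive definite, and diagonally dominant, with nonpositive off-diagonal entries, $n$ nonzeros, and condition number at most $\kappa$. A vector $z$ with $\|z-N^{-1}p\|_N\le\epsilon\|N^{-1}p\|_N$ can be found with probability at least $3/4$ in $n\polylog(n\kappa/\epsilon)$ work \cite{ST,KMP}. It can be found deterministically in $n^{1+o(1)}\polylog(\kappa/\epsilon)$ work \cite[Corollary~6.9]{CGLNPS}, after reducing to polynomial condition numbers as in the appendix of \cite{CKPPRSV}.
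\end{fact}

\subsection{Main results}

\begin{theorem}[Randomized nearly-linear work]\label{thm:rand}
For every instance and $0<\xi\le1/2$, Algorithm~\ref{alg:rand} returns a safe vector of mass at most $\xi$. Its output is always correct, and its expected work is $V_*\polylog(V_*W/\xi)$.
\end{theorem}

\begin{theorem}[Deterministic almost-linear work]\label{thm:det}
If all edge weights equal one, such a vector can be computed deterministically in $V_*^{1+o(1)}\polylog(W/\xi)$ work.
\end{theorem}

\begin{corollary}[RPPR]\label{cor:rppr}
For an unweighted graph, $0<\alpha\le1$, $0<\rho<1/d_s$, and $0<\eobj\le1/2$, one can compute $\widehat x$ with
\[
0\le\widehat x\le x^*_\rho,\qquad Q\widehat x\le\alpha D^{-1/2}e_s,\qquad F_\rho(\widehat x)-F_\rho(x_\rho^*)\le\eobj .
\]
The work is $V_*\polylog(V_*/\eobj)$ in expectation for a Las Vegas algorithm, and $V_*^{1+o(1)}\polylog(1/\eobj)$ for a deterministic one. Here $V_*=\vol(\supp x^*_\rho)\le1/\rho$.
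\end{corollary}

\begin{corollary}[PPR]\label{cor:ppr}
For an unweighted graph, $0<\alpha\le1$, and $0<\eps\le1/2$, an ACL $\eps$-approximation of support volume at most $2/\eps$ can be computed in $\eps^{-1}\polylog(1/\eps)$ expected Las Vegas work, or in $\eps^{-1-o(1)}$ deterministic work. Both bounds are uniform in $\alpha$.
\end{corollary}

\section{Stieltjes Geometry and Local Certificates}\label{sec:geometry}

\subsection{Safe vectors}

We have $M^{-1}\ge0$ and $M\one\ge\one/W$, so $\|M^{-1}p\|_\infty\le W\|p\|_\infty$. The signs of $M$ also give two rules, valid for any vector $h$:
\begin{align}
&(Mh_+)_v\le(Mh)_v\ \text{ if }h_v>0,\qquad (Mh_+)_v\le0\ \text{ otherwise};\label{eq:kato}\\
&(Mh)(A)\ge(Lh)(A)\ge0\quad\text{if $h\ge0$ on $A$ and $h\le0$ off $A$}.\label{eq:flux}
\end{align}
These properties persist when $M$ is replaced by a principal submatrix plus a nonnegative diagonal matrix.

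The \emph{downhill flow} of $h$ sends $w_{uv}(h_u-h_v)$ from $u$ to $v$ whenever this is positive. It is acyclic and has net outflow $Lh$. In the rest of the paper we drop the argument $y$, and a prime marks quantities belonging to $y'$.

\begin{lemma}[Order and mass]\label{lem:safe}
Let $y$ be safe and $\Delta=y^*-y$.
\begin{enumerate}
\item[(a)] We have $\sigma_v/M_{vv}\le\Delta_v\le Wm$ for all $v$. Hence $y$ and $\sigma$ are supported in $S^*$. Moreover, $M\Delta=g$ on $S^*$, and the objective gap is at most $Wm^2/2$.
\item[(b)] If $0\le q\le y$, then $m(y)\le m(q)$.
\item[(c)] Let $y'\ge y$ be safe and $\delta=y'-y$. Then $t'\le t$ and
\[
L\delta=\sigma-\sigma'-\omega,\qquad\text{where}\quad\omega\ge\Gamma\delta\ge0,\quad\|\omega\|_1=m-m'.
\]
\item[(d)] If all weights equal one, then $\max y-\min y\le m(0)\,|\supp y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Where $y_v>y^*_v$ we have $(M(y-y^*))_v=g(y^*)_v-g_v\le0$. By \eqref{eq:kato}, $M(y-y^*)_+\le0$, so $\Delta\ge0$. Next, $M\Delta=g-g(y^*)\ge g$, with equality on $S^*$. This gives $M_{vv}\Delta_v\ge\sigma_v$. Off $S^*$ we have $\Delta_v=0$ and so $(M\Delta)_v\le0$. Thus $\Delta\le M^{-1}\sigma\le Wm\one$. Since $g(y^*)\T\Delta=0$, the gap equals $\frac12\Delta\T M\Delta=\frac12\Delta\T g\le Wm^2/2$.

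(b) The set $A=\{g(y)\ge0\}$ contains $\supp y$. By \eqref{eq:flux},
$m(y)=g(q)(A)-(M(y-q))(A)\le m(q)$.

(c) If $y'_v>0$, then $t'_v=0$. Otherwise $\delta_v=0$ and $g'_v\ge g_v$. So $t'\le t$. Take $\omega=t-t'+\Gamma\delta$, and use $\one\T L=0$.

(d) Apply (c) to the pair $0\le y$. The downhill flow of $y$ has total supply at most $m(0)$, so adjacent values differ by at most $m(0)$. On a shortest path from a maximizer to the set of minimizers, every vertex but the last lies in $\supp y$.
\end{proof}

The proofs of (a) and (b) apply equally to a principal submatrix with an arbitrary load.

\subsection{Settling a given set}

\begin{lemma}[Settling]\label{lem:settle}
Given a safe $y$ of mass $m>0$, a set $U$, and $0<\eta\le1/2$, a procedure $\Settle(y,U,\eta)$ returns a safe $y'\ge y$ such that $y'-y$ is supported in $U$ and $\sigma'(U)\le\eta m$. Let $\Lambda=2W\vol(U)/(\eta\min\{1,m\})$. The work is $\vol(U)\polylog\Lambda$ in expectation, or $\vol(U)^{1+o(1)}\polylog\Lambda$ deterministically.
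\end{lemma}

\begin{proof}
Restrict all vectors to $U$, and write $M$ for $M_{UU}$. We describe a \emph{sweep} that reduces $m_U=\sigma(U)$ to at most $3m_U/4$. Repeating it $O(\log(1/\eta))$ times proves the lemma.

Start with $X=Wm_U$. While $X>m_U/(12\vol U)$, use the current $\sigma$ and $t$ to form $N=M+(2/X)\diag(t)$, and find $z$ with
\begin{equation}\label{eq:onesided}
Nz\le\sigma,\qquad z\ge N^{-1}\sigma-\tfrac X4\one .
\end{equation}
Add $p=(z-\frac X2\one)_+$ to $y$, and replace $X$ by $3X/4$.

To obtain \eqref{eq:onesided}, call the solver until its output $\tilde z$ passes the test $\|N\tilde z-\sigma\|_\infty\le X/(8W)$, and put $z=\tilde z-\frac X8\one$. Since $t\le t(0)\le d$, the condition number and the required accuracy are polynomial in $\Lambda$. A sweep has $O(\log(2W\vol U))$ steps, so Fact~\ref{fact:sdd} gives the work bounds.

\emph{Safety.} If $p_v>0$, then $z_v>X/2$, and \eqref{eq:kato} gives
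\[
(Mp)_v\le(Mz)_v\le\sigma_v-2t_vz_v/X\le g_v .
\]
At all other vertices of $G$ the residual can only increase. So the iterate stays safe.

\emph{Progress.} Let $\sigma^0,t^0$ be the values at the start of the sweep, and let $\delta$ be the increment made so far. Let $u$ solve the obstacle problem on $U$ with load $\sigma^0-2t^0$. We claim that $h:=(u-\delta)_+\le X\one$ throughout. This holds initially by Lemma~\ref{lem:safe}(a). If $h_v>0$, then $u_v>0$, and therefore
\[
(Mh)_v\le(\sigma^0-2t^0-M\delta)_v=g_v-t^0_v\le\sigma_v-2t_v .
\]
With $h_v\le X$, this gives $(Nh)_v\le\sigma_v$. The same inequality is immediate when $h_v=0$. Hence $h\le N^{-1}\sigma\le p+\frac34X\one$, which proves the claim for the next step.

At the end, $\delta\ge q:=(u/2-X\one)_+$. For the load $\sigma^0-t^0$, the residual of $u/2$ is at most $\sigma^0/2$. Also $\|M(q-u/2)\|_1\le3X\vol(U)\le m_U/4$. So $q$ has mass at most $3m_U/4$ for this load. The vector $\delta$ is safe for the same load, and Lemma~\ref{lem:safe}(b) finishes the proof.
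\end{proof}

\section{Randomized Shortcut Exploration}\label{sec:rand}

\subsection{Algorithm}\label{sec:alg}

A round of the algorithm uses a volume budget $B\ge2$ and the parameters
\[
J=\lceil C_0\log_2(BW)\rceil,\qquad K=2J^4 .
\]
Here $C_0$ is a sufficiently large absolute constant. The constants in $O(\cdot)$ in Sections~\ref{sec:spectral} and~\ref{sec:finds} do not depend on it.

\paragraph{Shortcuts.}
The \emph{class} of an edge $e$ is $\lceil\log_2(1/w_e)\rceil\le J$. In an unweighted graph every edge has class zero. At each level $j=0,\dots,J$, a vertex $v$ owns a set of \emph{slots}. A level-$j$ slot $a$ at $v$ carries a walk that starts at $v$. It has a \emph{mate} $R_ja$, located at the end of that walk, which carries the reversed walk. Slots are created in two ways.
\begin{itemize}
\item At level $0$, each $v$ receives $Kd_v$ slots that carry the trivial walk and are their own mates.
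\item At level $j$, each edge of class $j$ creates $K$ pairs of mates, one slot at each endpoint, which carry that single edge.
\end{itemize}
A slot persists at all later levels. So $v$ owns an even number $n_j(v)\in[Kd_v,2Kd_v]$ of level-$j$ slots.

Independently for each $j$ and $v$, choose a uniformly random perfect matching of these slots. Write $\phi_ja$ for the partner of $a$. At level $j+1$, a slot $a$ from level $j$ carries the level-$j$ walk of $a$ followed by the level-$j$ walk of $\phi_jR_ja$. Its new mate is
\[
R_{j+1}a=R_j\phi_jR_ja,
\]
which does carry the reversed walk. We regard the matchings as defined on all of $G$. The algorithm draws those at $v$ only when it first needs them.

\paragraph{The layered network.}
The nodes are the pairs $(v,k)$ with $v\in V$ and $0\le k\le2J$. For $k<2J$, put $j=\min\{k,2J-1-k\}$. The node $(v,k)$ has a \emph{waiting arc} of infinite capacity to $(v,k+1)$. For each level-$j$ slot at $v$ whose walk ends at $u$, it also has a \emph{slot arc} to $(u,k+1)$ of capacity
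\[
X2^{-j}/K ,
\]
where $X$ is set below. A \emph{route} is a directed path, possibly without arcs, that starts in layer $0$. Its walk is the concatenation of the walks of its slot arcs.

\paragraph{Exploration.}
For $\sigma\ge0$ with $\|\sigma\|_1=m$ and a scale $\tau>0$, the procedure $\Explore(\sigma,\tau)$ sets
\[
X=\tau/J^{10},\qquad\theta=m/(BJ^3).
\]
The node $(v,0)$ has supply $\sigma_v$. Every vertex $v$ starts \emph{unexplored}, with room for a deposit of $\theta d_v$. A route is \emph{open} if its start has unused supply, none of its arcs is saturated, and its walk contains an unexplored vertex.

While an open route exists, choose one with no open proper prefix, and let $v$ be the first unexplored vertex on its walk. Send along the route as much mass as the supply, the arc capacities, and the room at $v$ allow. Deposit this mass at $v$. If the room at $v$ is now used up, mark $v$ explored and read its adjacency list.

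The procedure returns the explored set, whose volume is at most $m/\theta=BJ^3$. Deposits serve only to guide the exploration and do not change $y$.

\begin{algorithm}[Randomized local solver]\label{alg:rand}
Start with $y=0$, and run epochs until $m(y)\le\xi$. An \emph{epoch} records $m_0=m(y)$ and ends as soon as $m(y)\le m_0/2$. Within an epoch, for $B=2,4,8,\dots$ in turn, run the following \emph{round} $34J^{15}$ times.
\begin{enumerate}
\item Let $\sigma=\sigma(y)$ and $m=m(y)$, and use fresh matchings.
\item Let $U$ be the union of the sets $\Explore(\sigma,\tau)$ over $\tau=2^{-i}Wm$, $0\le i\le J$.
\item Replace $y$ by $\Settle(y,U,J^{-2})$.
\end{enumerate}
\end{algorithm}

Every iterate is safe, whatever the random choices are. So only the work needs analysis.

\subsection{Spectral properties of the shortcuts}\label{sec:spectral}

Fix a set $S$ with $\vol(S)\le B$ that does not depend on the matchings. Later it will be $S^*$. In this subsection, matrices are restricted to $S$, vectors are zero outside $S$, and only slots located in $S$ are considered.

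A slot is \emph{internal} if its whole walk lies in $S$, and \emph{exiting} otherwise. For a slot $a$ at $v$, let $q_a=e_u$ if it is internal and ends at $u$, and let $q_a=0$ if it is exiting. Put $b_a=e_v-q_a$. Define
\[
A_j=\frac1K\sum_v\sum_{a\text{ at }v}e_vq_a\T,\qquad
D_j=\diag(n_j/K),\qquad L_j=D_j-A_j,\qquad H_j=D_j-A_jD_j^{-1}A_j .
\]
Mates make $A_j$ symmetric, and $D\preceq D_j\preceq2D$. Moreover,
\begin{equation}\label{eq:network}
L_j=\frac1{2K}\sum_{a\text{ internal}}b_ab_a\T+\frac1K\sum_{a\text{ exiting}}b_ab_a\T .
\end{equation}
Thus $L_j$ is the Laplacian of an electrical network in which exiting slots lead to a ground vertex.

Let $E_j$ be the unit-weight Laplacian of the class-$j$ edges, restricted to $S$. Then
\[
\sum_j2^{-j}E_j\preceq L\preceq2\sum_j2^{-j}E_j,\qquad\sum_jE_j\preceq2D,\qquad L_0=E_0 .
\]
Write $L_{j+1}=L^\circ_{j+1}+E_{j+1}$, where $L^\circ_{j+1}$ comes from the slots already present at level $j$. Put $\epsilon=1/(2J)$, so that $(1+\epsilon)^J\le2$ and $(1-\epsilon)^{-J}\le2$. Call the matchings \emph{good for $S$} if
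\begin{equation}\label{eq:good}
(1-\epsilon)H_j\preceq L^\circ_{j+1}\preceq(1+\epsilon)H_j\qquad(0\le j<J).
\end{equation}

\begin{fact}[{\cite[Theorem~4.1]{MJCFT}}]\label{fact:stein}
Let $(\phi,\phi')$ be an exchangeable pair, and let $Z=Z(\phi)$ and $Z'=Z(\phi')$ be bounded symmetric $n\times n$ matrices. Suppose that $\E[Z-Z'\mid\phi]=\beta Z$ for some $\beta\in(0,1]$, and that $\frac1{2\beta}\E[(Z-Z')^2\mid\phi]\preceq c_1Z+c_2I$ with $c_1,c_2\ge0$. Then $\Pr(\|Z\|\ge r)\le2n\exp(-r^2/(2c_2+2c_1r))$.
\end{fact}

\begin{lemma}[Random matchings]\label{lem:match}
Let $\phi$ be a union of independent uniform perfect matchings of disjoint sets of even sizes $n_i\ge4$. To each pair $e$ within a set, attach an $n\times n$ matrix with $0\preceq Y_e\preceq\ell I$. If $Y=\sum_{e\in\phi}Y_e$ satisfies $\E Y\preceq2I$, then
\[
\Pr(\|Y-\E Y\|\ge r)\le2n\exp(-r^2/(20\ell))\qquad(0<r\le1).
\]
\end{lemma}

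\begin{proof}
Obtain $\phi'$ from $\phi$ by transposing two elements of one set. Each transposition in set $i$ has probability $\beta/(2(n_i-1))$, where $\beta=4/\sum_in_i$. This gives an exchangeable pair.

Let $Y^i$ be the part of $Y$ from set $i$. The sum of $Y_e$ over all pairs in that set is $(n_i-1)\E Y^i$. Each matched pair is destroyed by $2(n_i-2)$ transpositions, and each unmatched pair is created by two. Summing $Y-Y'$ over the transpositions of set $i$ therefore gives $2(n_i-1)(Y^i-\E Y^i)$. So $Z=Y-\E Y$ satisfies $\E[Z-Z'\mid\phi]=\beta Z$.

A transposition changes at most four pairs, so $(Y-Y')^2\preceq4\ell\sum_{e\text{ changed}}Y_e$. The same count now gives
\[
\tfrac1{2\beta}\E[(Z-Z')^2\mid\phi]\preceq2\ell(Y+\E Y)\preceq2\ell Z+8\ell I .
\]
Apply Fact~\ref{fact:stein}.
\end{proof}

\begin{lemma}[Squaring]\label{lem:good}
The matchings are good for $S$ with probability at least $0.99$. When they are good,
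\begin{equation}\label{eq:upper}
D_j+A_j\succeq D/2\quad\text{and}\quad L_j\preceq2^{j+1}L\qquad(0\le j\le J).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_j=\max_ab_a\T L_j^+b_a/K$, where $L_j^+$ is the pseudoinverse. We show by induction that, if \eqref{eq:good} holds at the levels below $j$, then
\[
D_j+A_j\succeq D/2,\qquad\ell_j\le(1-\epsilon)^{-j}(2j+1)/K .
\]
At level $0$, the trivial walks contribute $2D$ to $D_0+A_0$. At every level, the newly created edge slots contribute a positive semidefinite matrix to $D_j+A_j$. Each of them satisfies $b_ab_a\T\preceq L_j$, and so contributes at most $1/K$ to the maximum $\ell_j$. This settles $j=0$.

Condition on $\phi_0,\dots,\phi_{j-1}$. Let $T$ be the diagonal matrix that counts the exiting level-$j$ slots at each vertex, divided by $K$. With $q_a$ taken at level $j$, the definitions give
\[
L^\circ_{j+1}=T+\frac1K\sum_{\{a,a'\}\in\phi_j}(q_a-q_{a'})(q_a-q_{a'})\T,
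\qquad H_j=T+\frac1K\sum_vC_v ,
\]
where
\[
C_v=\sum_{a\text{ at }v}q_aq_a\T-\frac1{n_j(v)}\Bigl(\sum_{a\text{ at }v}q_a\Bigr)\Bigl(\sum_{a\text{ at }v}q_a\Bigr)\T\succeq0 .
\]
The pairs at $v$ contribute $\frac{n_j(v)}{n_j(v)-1}C_v/K$ in expectation. Hence $H_j\preceq\E L^\circ_{j+1}\preceq\frac K{K-1}H_j$.

The eigenvalues $\lambda$ of $D_j^{-1}A_j$ lie in $[-3/4,1]$, so $H_j$ and $L_j$ have the same kernel. The identity $\frac2{1-\lambda^2}=\frac1{1-\lambda}+\frac1{1+\lambda}$ gives, for $b$ in their range,
\[
b\T H_j^+b=\tfrac12b\T L_j^+b+\tfrac12b\T(D_j+A_j)^{-1}b\le\tfrac12b\T L_j^+b+b\T D^{-1}b .
\]
Let $b=q_a-q_{a'}$ for two slots at one vertex, or let $b=b_a$ for an exiting slot. The triangle inequality for effective resistances in the network \eqref{eq:network} gives $b\T L_j^+b\le2K\ell_j$. Therefore
\begin{equation}\label{eq:lev}
b\T H_j^+b/K\le\ell_j+2/K\le8J/K=4/J^3 .
\end{equation}
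Conjugate by $(H_j^+)^{1/2}$ and apply Lemma~\ref{lem:match} with $\ell=4/J^3$ and $r=\epsilon/2$. Since $1/(K-1)\le\epsilon/2$, the bound \eqref{eq:good} fails at level $j$ with probability at most $2Be^{-J/1280}$. The sum of this over all levels is below $0.01$.

Suppose that \eqref{eq:good} holds at level $j$. The level-$(j+1)$ vector $b_a$ of each old slot is one of the vectors in \eqref{eq:lev}. So $\ell_{j+1}\le(\ell_j+2/K)/(1-\epsilon)$. Since $H_j\preceq D_j$, we also have
$D_{j+1}+A_{j+1}\succeq2D_j-L^\circ_{j+1}\succeq(1-\epsilon)D_j\succeq D/2$.
This completes the induction.

Finally, $H_j\preceq2L_j$ gives $L_{j+1}\preceq2(1+\epsilon)L_j+E_{j+1}$. Hence $2^{-j}L_j\preceq2\sum_i2^{-i}E_i\preceq2L$.
\end{proof}

The next two lemmas hold for \emph{all} vectors once the matchings are good. We may therefore apply them to vectors that depend on the exploration. The \emph{energy} of a flow $\varphi$ in $G$ is $\sum_e\varphi_e^2/w_e$. Put $P_j=\frac12(I+D_j^{-1}A_j)$.

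\begin{lemma}[Smoothing]\label{lem:smooth}
Suppose the matchings are good for $S$. Let $\mu_0$ be the restriction to $S$ of the net outflow of a flow of energy $\mathcal E$, and let $\mu_{j+1}=P_j\T\mu_j$. Then $2^i\|\mu_i\|^2_{D^{-1}}=O(J\mathcal E)$ for $0\le i\le J$.
\end{lemma}

\begin{proof}
Let $\|z\|_D=1$. Define $f_i=z$ and $f_j=P_jf_{j+1}$ for $j<i$. By Cauchy--Schwarz, $z\T\mu_i=f_0\T\mu_0\le\sqrt{\mathcal E}\,\|f_0\|_L$. So it suffices to show that $\|f_0\|_L^2=O(J2^{-i})$.

For $\lambda\in[-3/4,1]$ we have
\[
(1-\lambda)\Bigl(\frac{1+\lambda}2\Bigr)^2\le\frac{1-\lambda^2}2,\qquad
\Bigl(\frac{1-\lambda}2\Bigr)^2\le2(1-\lambda^2).
\]
Together with $(1-\epsilon)H_j\preceq L_{j+1}$, these give
\[
\|f_j\|^2_{L_j}\le\frac{\|f_{j+1}\|^2_{L_{j+1}}}{2(1-\epsilon)},\qquad
\|f_j-f_{j+1}\|_D^2\le4\|f_{j+1}\|^2_{L_{j+1}} .
\]
Since $\|f_i\|_{L_i}^2\le4$, the first inequality yields $\|f_j\|^2_{L_j}\le8\cdot2^{j-i}$. Summing a geometric series, the second yields $\|f_0-f_j\|_D^2=O(2^{j-i})$. In particular, $\|f_0\|_D=O(1)$.

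For $j\le i$, the bounds $E_j\preceq L_j$ and $E_j\preceq2D$ give
\[
\|f_0\|^2_{E_j}\le2\|f_j\|^2_{L_j}+4\|f_0-f_j\|_D^2=O(2^{j-i}).
\]
For $j>i$ we have $\|f_0\|_{E_j}^2=O(1)$. Now use $L\preceq2\sum_j2^{-j}E_j$.
\end{proof}

Let $f$ vanish outside $S$, and let $a$ be a level-$j$ slot at $v\in S$. Define the \emph{oscillation} $o_j(a)$ as the maximum of $|f_u-f_v|$ over the vertices $u$ on the walk of $a$, up to and including its first vertex outside $S$.

\begin{lemma}[Maximal inequality]\label{lem:max}
If the matchings are good for $S$, then $\frac1K\sum_ao_j(a)^2=O(J^22^j)\|f\|_L^2$ for $0\le j\le J$.
\end{lemma}

\begin{proof}
Let $O_j^2=\frac1K\sum_ao_j(a)^2$ and $G_j^2=\frac1K\sum_a(b_a\T f)^2$, with both sums over level-$j$ slots. By \eqref{eq:network} and \eqref{eq:upper}, $G_j^2\le2^{j+2}\|f\|_L^2$.

A slot created at level $j$ has $o_j(a)=|b_a\T f|$. In particular, $O_0=G_0$. An exiting level-$j$ slot has $o_{j+1}(a)=o_j(a)$. An internal one, with $a'=\phi_jR_ja$, has
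\[
o_{j+1}(a)\le\max\{o_j(a),\,|b_a\T f|+o_j(a')\}\le|b_a\T f|+\sqrt{o_j(a)^2+o_j(a')^2}.
\]
The map $a\mapsto a'$ is injective, so $O_{j+1}\le\sqrt2\,O_j+G_j+G_{j+1}$. Divide by $2^{(j+1)/2}$ and sum over the levels.
\end{proof}

\subsection{What an exploration finds}\label{sec:finds}

The next proposition is the central estimate. It says that if mass is expensive to move out of $S$, then it is also expensive to move out of the explored set.

\begin{proposition}[Exploration]\label{prop:explore}
Suppose the matchings are good for $S$. Let $\sigma\ge0$ have $\|\sigma\|_1=m$, let $0<\tau\le Wm$, and let $U$ contain the output of $\Explore(\sigma,\tau)$. Suppose that a set $Z$ and a vector $\nu\ge0$ satisfy the following.
\begin{enumerate}
\item[(i)] Some $f:V\to[0,1]$ equals $1$ on $Z$, vanishes outside $S$, and has $\|f\|_L^2\le m/\tau$.
\item[(ii)] Some flow in $G$ has net outflow $\sigma|_Z-\nu$ and energy $\mathcal E\le m\tau/J^{14}$.
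\end{enumerate}
Then $\sigma(Z)\le\nu(U)+O(m/J^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: most routes are tame.}
Call a route \emph{tame} if the oscillations of its slot arcs with tail in $S$ sum to less than $1/3$. If a tame route has a node whose vertex has $f>2/3$, then from that node onward its walk stays in $\{f>1/3\}\subseteq S$. Indeed, a first exit from $S$ would reach $f=0$ and would be counted in an oscillation. Likewise, a tame route that starts in $Z$ stays in $\{f>2/3\}$.

Consider a weighted family of routes of total mass at most $m$ that respects the capacities. Let $\beta(a)$ be the load of a slot arc $a$, and let $j$ denote its level. Then $\sum_aK2^j\beta(a)^2\le X\sum_a\beta(a)\le2JmX$. Apply Cauchy--Schwarz, and use Lemma~\ref{lem:max} in each of the $2J$ layers. Summing over slot arcs with tail in $S$, we get
\[
\sum_a\beta(a)\,o_j(a)\le\sqrt{2JmX}\cdot\sqrt{O(J^3)\,m/\tau}=O(m/J^3).
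\]
So the routes that are not tame have total mass $O(m/J^3)$.

\emph{Step 2: a comparison family.}
Let $\mu_0=(\sigma|_Z-\nu)|_S$ and $\mu_{j+1}=P_j\T\mu_j$. We build a flow in the layered network, ignoring capacities. For each $j<J$ and $v\in S$, do the following.
\begin{itemize}
\item Send $(\mu_j)_+(v)$ out of $(v,j)$. Half uses the waiting arc, and the other half is split equally among the slot arcs. Flow on an exiting slot ends there. The amount arriving at $(v,j+1)$ is $p^+=(P_j\T(\mu_j)_+)_v$.
\item Apply the same rule to $(\mu_j)_-$, omit the exiting slots, and reflect the result. Reflection replaces layer $k$ by $2J-k$ and each slot by its mate, and it reverses directions. The amount leaving $(v,2J-j-1)$ is $p^-=(P_j\T(\mu_j)_-)_v$.
\item Send $\min\{p^+,p^-\}$ along waiting arcs from $(v,j+1)$ to $(v,2J-j-1)$.
\end{itemize}
For $v\in Z$, also send $\min\{\sigma_v,\nu_v\}$ along waiting arcs from $(v,0)$ to $(v,2J)$.

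Since $p^+-p^-=\mu_{j+1}(v)$, this flow has the following properties. Layer $0$ supplies exactly $\sigma|_Z$. Flow is conserved in layers $1,\dots,J-1$. The net inflow at $(v,J)$ is $\mu_J(v)$. In layers $J+1,\dots,2J-1$, inflow is at most outflow. The node $(v,2J)$ receives at most $\nu_v$.

Decompose the flow into paths, and keep those that start in layer $0$. They are routes of total mass $\sigma(Z)$. Each of them ends in layer $2J$, in layer $J$, or with an exiting slot. We discard four groups.

First, discard the routes that use an overloaded arc. The slot loads satisfy
\[
\sum_aK2^j\beta(a)^2\le\sum_j2^j\|\mu_j\|_{D^{-1}}^2=O(J^2\mathcal E)
\]
by Lemma~\ref{lem:smooth}. An overloaded arc has $\beta(a)\le K2^j\beta(a)^2/X$. So the discarded mass is $O(J^2\mathcal E/X)=O(m/J^2)$.

Second, discard the routes that are not tame. By Step 1 their mass is $O(m/J^3)$. This removes every route that ends with an exiting slot.

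Third, discard the routes that end in layer $J$. Their mass is at most
\[
\|\mu_J\|_1\le\sqrt B\,\|\mu_J\|_{D^{-1}}=O\bigl(\sqrt{BJ2^{-J}\mathcal E}\bigr)=O(m/J^2),
\]
because $2^J\ge BW$ and $\mathcal E\le Wm^2/J^{14}$.

Fourth, discard the routes that end at a node $(v,2J)$ with $v\in U$. Their mass is at most $\nu(U)$.

The remaining family $\mathcal R$ has mass at least $\sigma(Z)-\nu(U)-O(m/J^2)$. It respects the supplies and capacities. Each of its routes stays in $\{f>2/3\}$ and ends at a vertex that was never explored.

\emph{Step 3: blocking.}
No route is open when $\Explore$ stops. So each route of $\mathcal R$ has a \emph{bottleneck}: an exhausted supply, or a slot arc saturated by the algorithm. That supply, or the tail of that arc, lies at a vertex with $f>2/3$.

Let $m_1$ be the total mass of the algorithm's routes that use one of these bottlenecks. On each bottleneck, $\mathcal R$ carries no more than the algorithm does. A route uses one supply and at most $2J$ arcs. Hence $\mathcal R$ has mass at most $(2J+1)m_1$.

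An algorithm route makes its deposit on the walk of its last arc, or at its start if it has no arcs. By Step 1, every tame route counted in $m_1$ therefore deposits in $S$. The room in $S$ is at most $\theta B=m/J^3$. The routes that are not tame have mass $O(m/J^3)$. So $m_1=O(m/J^3)$, and $\mathcal R$ has mass $O(m/J^2)$.
\end{proof}

\subsection{Correctness and total local work}

Call a round \emph{good} if $B\ge V_*$ and its matchings are good for $S^*$.

\begin{lemma}[One round]\label{lem:round}
Let a good round change $y$ to $y'=y+\delta$, and put $\Delta=y^*-y$. Then either $m'\le(1-J^{-2})m$, or
\[
\sigma\Bigl(\Bigl\{v:\ \Delta_v\ge\frac m{8B},\ \ \delta_v\ge\frac{\Delta_v}{2J^{14}}\Bigr\}\Bigr)\ge\frac m2 .
\]
\end{lemma}

\begin{proof}
Assume $m-m'<m/J^2$. For each scale $\tau$ of the round, let $Z_\tau=\{\Delta\ge\tau,\ \delta\le\tau/J^{14}\}$. We check the hypotheses of Proposition~\ref{prop:explore} with $S=S^*$ and $Z=Z_\tau$.

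For (i), take $f=\min\{\Delta/\tau,1\}$. Comparing edge by edge and using Lemma~\ref{lem:safe}(a), we get
\[
f\T Lf\le f\T L\Delta/\tau\le f\T M\Delta/\tau=f\T g/\tau\le m/\tau .
\]

For (ii), use Lemma~\ref{lem:safe}(c). The downhill flow of $\delta$ decomposes into paths, possibly of length zero, whose starting points are distributed as $\sigma$ and whose endpoints are distributed as $\sigma'+\omega$. Keep the paths that start in $Z_\tau$. Let $\varphi$ be their flow and $\nu$ their endpoint distribution. Since $\varphi_{uv}\le w_{uv}|\delta_u-\delta_v|$, the energy is at most $\sum\varphi_{uv}|\delta_u-\delta_v|$. Along each kept path, $\delta$ falls by at most $\tau/J^{14}$. So the energy is at most $m\tau/J^{14}$.

We have $\nu(U)\le\sigma'(U)+\|\omega\|_1\le2m/J^2$, and hence $\sigma(Z_\tau)=O(m/J^2)$. The $J+1$ sets $Z_\tau$ together carry mass $O(m/J)\le m/4$.

By Lemma~\ref{lem:safe}(a), $\sigma_v\le2d_v\Delta_v$ and $\sigma$ is supported in $S^*$. So the set $\{\Delta<m/(8B)\}$ carries mass at most $m/4$. Every remaining vertex has $m/(8B)\le\Delta_v\le Wm$, so some scale satisfies $\tau\le\Delta_v<2\tau$. As $v\notin Z_\tau$, we get $\delta_v>\Delta_v/(2J^{14})$.
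\end{proof}

\begin{lemma}[A concave potential]\label{lem:pot}
For $\zeta>0$, let $\psi(z)=\log(1+z/\zeta)$ and $\Psi(y)=\sum_v\sigma_v\psi(\Delta_v)$. If $y\le y'=y+\delta$ are both safe, then
\[
\Psi(y)-\Psi(y')\ge\sum_v\frac{\sigma_v\delta_v}{\Delta_v+\zeta}.
\]
\end{lemma}

\begin{proof}
Let $h_v=\psi(\Delta'_v)$. Since $\psi$ is concave and $\psi(0)=0$, we have $(Mh)_v\ge(M\Delta')_v/(\Delta'_v+\zeta)$ for every $v$. On $\supp\delta$ we have $M\Delta'=g'\ge0$. Lemma~\ref{lem:safe}(c) gives $\sigma-\sigma'\ge M\delta$, and so
\[
(\sigma-\sigma')\T h\ge\delta\T Mh\ge0 .
\]
Therefore $\Psi(y)-\Psi(y')\ge\sum_v\sigma_v(\psi(\Delta_v)-\psi(\Delta_v-\delta_v))$. Concavity gives the claim.
\end{proof}

\begin{lemma}[Sparse implementation]\label{lem:impl}
$\Explore$ takes $(|\supp\sigma|+B)\,J^{O(1)}$ work, apart from dictionary logarithms.
\end{lemma}

\begin{proof}
Let $n=BJ^3$, which bounds the explored volume. Creating slots and drawing matchings at explored vertices costs $O(JKn)$.

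A \emph{trace} of a slot $a$ at an explored vertex returns the first unexplored vertex on its walk, or its mate if there is none. This is immediate at the level where the slot is created. Otherwise, to trace $a$ at level $j+1$, trace it at level $j$. If that returns $R_ja$, trace $\phi_jR_ja$ at level $j$. Cache every mate found. Each recursive call is answered from the cache, adds a cache entry, or reports an unexplored vertex. The calls of the last kind form a single chain of length at most $J+1$. So a trace costs $O(J)$, plus a total of $O(JKn)$ over all traces.

Find open routes by depth-first search from each source with unused supply, keeping a pointer to the current arc at each node. Stop a search at the first unexplored vertex. Discard an arc when it is saturated, or when its walk is fully explored and its head has no arcs left. Loads and the explored set only grow, so a discarded arc is never needed again. There are $O(JKn)$ arcs with an explored tail. Every augmentation exhausts a supply, saturates an arc, or explores a vertex. A search takes $O(J)$ traces beyond those that discard an arc.
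\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Fix an epoch and a budget $B\ge V_*$, and take $\zeta=m_0/(16B)$ in Lemma~\ref{lem:pot}. Neither $m$ nor $\Psi$ ever increases, and $\Psi\le m_0\log(1+16BW)\le m_0J$.

While the epoch lasts, $m>m_0/2$, and so $m/(8B)>\zeta$. A good round of the second kind in Lemma~\ref{lem:round} therefore lowers $\Psi$ by at least
\[
\frac m2\cdot\frac1{4J^{14}}\ge\frac{m_0}{16J^{14}} .
\]
There are at most $16J^{15}$ such rounds. Also, $J^2$ rounds of the first kind halve the mass. So $17J^{15}$ good rounds end the epoch.

By Lemma~\ref{lem:good}, each round is good with probability at least $0.99$, given the past. By Markov's inequality, the epoch outlasts the budget $B$ with probability at most $1/50$.

We have $\supp\sigma\subseteq S^*$, $\vol(U)\le(J+1)BJ^3$, and $m>\xi/2$. Lemmas~\ref{lem:settle} and~\ref{lem:impl} bound the expected cost of all rounds at any budget $B$ by $(B+V_*)\polylog((B+V_*)W/\xi)$. This includes updating the residual on $U$ and its neighbors. Once $B\ge V_*$, each further doubling occurs with conditional probability at most $1/50$. So an epoch costs $V_*\polylog(V_*W/\xi)$ in expectation. Finally, $m(0)\le V_*$, so there are $O(\log(V_*/\xi))$ epochs.
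\end{proof}

\section{Deterministic Recursion on Volume}\label{sec:det}

In this section all edge weights equal one, and $\Settle$ uses the deterministic solver.

\subsection{Algorithm}

Fix a branching parameter $k\ge2$. The following procedure is meant for instances with $V_*\le B$.

\begin{algorithm}[$\Halve(y,B)$]\label{alg:det}
Record $y_0=y$ and $m_0=m(y)$. Repeat the following round until $m(y)\le m_0/2$.
\begin{enumerate}
\item If $B\le k$, set $u=0$. Otherwise let $\bar B=B/k$, and form the \emph{auxiliary instance}
\[
\bar M=L+I/(16\bar B^2),\qquad\bar c=\sigma(y)/m(y)-d/\bar B .
\]
Starting from zero, call $\Halve$ on it with budget $\bar B$ until its mass is at most $1/16$. Let $u$ be $m(y)$ times the result.
\item Let $U=\supp(y-y_0)\cup\supp u$ and $y'=\Settle(y,U,1/16)$.
\item Set $y_v=y'_v+\sigma'_v/M_{vv}$ for all $v$.
\end{enumerate}
\end{algorithm}

Step 3 preserves safety, since it removes from each vertex exactly its excess and can only add residual from its neighbors. The auxiliary instance starts with mass at most one, so four calls suffice. Its budget is valid: if $A$ is its optimal support, then \eqref{eq:flux} gives $0\le\bar c(A)\le1-\vol(A)/\bar B$. The caller lists the positive entries of $\bar c$, and any other entry takes one lookup in the stored vector $\sigma$.

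\subsection{Growth and total local work}

\begin{lemma}[Number of rounds]\label{lem:detrounds}
If $V_*\le B$, then $\Halve$ stops after $O(k\log(2BW))$ rounds.
\end{lemma}

\begin{proof}
Only $O(1)$ rounds have $m'\le15m/16$. Consider any other round. In it, $U\neq V$, since otherwise $m'\le m/16$. Put
\[
x=y-y_0,\qquad\delta=y'-y,\qquad\zeta=\frac{m_0}{128B}\le\frac m{64B},\qquad r=\sigma-Lu .
\]
Note that $r(V)=m$.

If $B>k$, then $\supp u\ne V$, and Lemma~\ref{lem:safe}(d) gives $\|u\|_1\le m\bar B^2$. The vector $r$ equals $(m/\bar B)d+u/(16\bar B^2)$ plus $m$ times the auxiliary residual. So for every set $Y$,
\begin{equation}\label{eq:spread}
r(Y)\le m\vol(Y)/\bar B+m/8 .
\end{equation}

Let $\tilde\delta=(\delta-\zeta\one)_+$, and define
\[
h=\frac x{32}+u-\tilde\delta,\qquad
Y=\{h<0\}\cup\{v\notin U:\sigma'_v\ge2\zeta d_v\},\qquad A=V\setminus Y .
\]
Since $h=0$ outside $U$, we have $h\ge0$ on $A$ and $h\le0$ on $Y$. So $(Lh)(A)\ge0$ by \eqref{eq:flux}. Lemma~\ref{lem:safe}(c) gives $Lx\le\sigma(y_0)$ and
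\[
Lh=\tfrac1{32}Lx-r+\sigma'+\omega+L(\delta-\tilde\delta).
\]
Here $\|\omega\|_1\le m/16$ and $\sigma'(A)\le m/16+2\zeta B$. Also $\|L(\delta-\tilde\delta)\|_1\le2\zeta B$, because $\delta$ is supported in $S^*$. Therefore
\[
r(A)\le\frac{m_0}{32}+\frac m{16}+\frac m{16}+4\zeta B\le\frac m4 ,
\]
and so $r(Y)\ge3m/4$. If $B>k$, then \eqref{eq:spread} gives $\vol(Y)\ge B/(2k)$. If $B\le k$, the same bound holds because $Y$ is nonempty.

Where $h_v<0$ we have $\delta_v>\zeta+x_v/32$. On the other part of $Y$ we have $x_v=0$, and Step 3 adds at least $\zeta$. So $Y\subseteq S^*$, and the round multiplies $\zeta+x_v$ by at least $33/32$ for each $v\in Y$. Since always $x_v\le Wm_0$, a vertex belongs to $Y$ in only $O(\log(2BW))$ rounds. Summing degrees over $S^*$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Fix a top-level budget $B_0$, and use $k=2^{\lceil\sqrt{\log_2B_0}\rceil}$ at all levels of the recursion. Let $\mathcal T(B)$ be the cost of a call on an auxiliary instance with budget $B\le B_0$. Such an instance has $W=16B^2$, and every round starts with mass at least $1/32$. Since $\vol(U)\le2B$, a round costs $B\chi$ outside its recursive calls, where $\chi=B_0^{o(1)}$. Lemma~\ref{lem:detrounds} gives
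\[
\mathcal T(B)\le Ck\log(2B_0)\bigl(\mathcal T(B/k)+B\chi\bigr),
\]
with no recursive term when $B\le k$. The recursion has depth at most $\sqrt{\log_2B_0}+1$. Hence
\[
\mathcal T(B)\le Bk\chi\,(C\log(2B_0))^{O(\sqrt{\log B_0})}=B\cdot B_0^{o(1)} .
\]
To halve the mass of the input instance, try $B_0=2,4,8,\dots$, and end each attempt after the number of rounds allowed by Lemma~\ref{lem:detrounds}. All iterates are safe even when $B_0<V_*$, and an attempt with $B_0\le2V_*$ succeeds. Each attempt costs $V_*^{1+o(1)}\polylog(W/\xi)$, and $O(\log(V_*/\xi))$ halvings suffice.
\end{proof}

\section{PPR Consequences and Discussion}\label{sec:ppr}

\subsection{Regularized and personalized PageRank}

The case $\alpha=1$ is diagonal and is solved explicitly, so let $\alpha<1$. Put
\[
\gamma=\frac{2\alpha}{1-\alpha},\qquad M=L+\gamma D,\qquad c=e_s-\rho d,\qquad x=\gamma D^{1/2}y .
\]
Then $D^{1/2}QD^{1/2}=(\alpha/\gamma)M$. For $y\ge0$, with $r=e_s-My$, it follows that
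\begin{equation}\label{eq:dict}
F_\rho(x)=\alpha\gamma\bigl(\tfrac12y\T My-c\T y\bigr),\qquad
\alpha D^{-1/2}e_s-Qx=\alpha D^{-1/2}r,\qquad
\gamma Dy=\mathrm{PPR}_\alpha(e_s-r).
\end{equation}
If $y$ is safe, then $0\le r\le\rho d+\sigma$. The lower bound follows from safety on $\supp y$ and from the signs of $M$ elsewhere. Lemma~\ref{lem:safe}(a), with $1/\gamma$ in place of $W$, bounds the RPPR gap by $\alpha m^2/2$.

For $\gamma\le1$ and $\rho\le1$, this is an instance with $W=1/\gamma$. For $\gamma>1$ we do not need the main theorems. The update $y_v\leftarrow y_v+\sigma_v/M_{vv}$, applied to all $v$ at once, preserves safety, costs $\Ot(V_*)$, and divides the mass by at least $1+\gamma>2$.

\begin{proof}[Proof of Corollary~\ref{cor:rppr}]
Since $m(0)\le1$, the zero vector suffices when $\eobj\ge\alpha/2$. Otherwise $1/\gamma\le1/\eobj$. Compute a safe vector of mass at most $\xi=\eobj$ and use \eqref{eq:dict}.
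\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ppr}]
Take $\rho=\eps/2$ and $\xi=\eps/4$. If $\rho d_s\ge1$, return zero. Otherwise a safe vector of mass at most $\xi$ has support volume at most $2/\eps$ and satisfies $0\le r\le\frac34\eps d$. If $\gamma\ge\gamma_0:=\eps^2/8$, the work bounds follow at once.

If $\gamma<\gamma_0$, compute $y$ and $r$ with $\gamma_0$ in place of $\gamma$. Let $\lambda=\min_vy_v$, which is zero unless $\supp y=V$. Put
\[
\widehat y=(y-\lambda\one)+\lambda(\gamma_0/\gamma)\one .
\]
By Lemma~\ref{lem:safe}(d), $0\le y-\lambda\one\le(2/\eps)\one$. Therefore
\[
e_s-(L+\gamma D)\widehat y=r+(\gamma_0-\gamma)D(y-\lambda\one)
\]
lies between $0$ and $\eps d$. Return $\gamma D\widehat y$, which has the same support as $y$.
\end{proof}

For a seed distribution with $h$ listed entries, the same proofs apply after an additional $\Ot(h)$ work to build $c$.

\begin{remark}[Optimality]\label{rem:lower}
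Seed a star with $n$ leaves at its center, and take $\alpha\le1/3$ and $\rho=1/(4n)$. The vector supported at the center with $y_s=(1-\rho n)/((1+\gamma)n)\ge3/(8n)$ is safe, and it leaves excess at least $1/(8n)$ at each leaf. By Lemma~\ref{lem:safe}(a), $x^*_\rho\ge\alpha/(8n)$ on every leaf. Since $F_\rho$ is $\alpha$-strongly convex, an output with gap below $\alpha^3/(128n^2)$ must list all $n$ leaves. Here $V_*=2n=1/(2\rho)$, so $\Omega(V_*)$ work is necessary in the worst case. The corresponding $\Omega(1/\eps)$ bound for PPR is noted in \cite{LXYZ}.
\end{remark}

\subsection{Discussion}

The randomized local complexity of RPPR and of ACL approximation is now determined up to logarithmic factors. Any algorithm that uses push only through the ACL guarantee and the support bound can use Corollary~\ref{cor:ppr} in its place.

Three matters are left open. First, we do not obtain polylogarithmic overhead deterministically. When $c\ge0$, the problem \eqref{eq:obstacle} is a linear system. So a deterministic form of Theorem~\ref{thm:rand} would give a deterministic nearly-linear solver for polynomially conditioned diagonally dominant systems, and we know of no such solver. Second, our logarithmic exponents are large, and we have not tried to reduce them. Third, the analysis allows inexact linear solves but counts exact real operations. It gives no bit-complexity bound of the kind proved in \cite{Zhou}.

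\end{document}
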